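\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cla}{\mathcal{A}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Diagonal Dirac operators for $SU_q(\ell+1)$:\\ An inductive approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakraborty and Pal proved that, for $\ell>1$, a Dirac operator that is
diagonal in the canonical basis of one of the standard representations
$\pi_\omega$ of $C(SU_q(\ell+1))$ has trivial sign. We give a one-page
proof by induction on the length of the Weyl group element $\omega$, in
which the unitarity of the fundamental matrix replaces the combinatorics
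of paths. We then extend the argument to a larger family that contains
the irreducible representations.
\end{abstract}
\textbf{AMS Subject Classification No.:} 58B34, 46L87, 19K33


\section{Introduction}
The Dirac operator $D$ of a spectral triple contributes to $K$-homology
through its sign. If all but finitely many eigenvalues lie on the same
side of zero, the sign is called trivial, and the $K$-homology class
vanishes. When an algebra comes with a concrete representation and a
preferred orthonormal basis, one would like to know whether an operator
that is diagonal in this basis can have nontrivial sign. For the standard
representation of $C(SU_q(2))$ on $L_2(\bbn\times\bbz)$, Chakraborty and
Pal found such an operator in~\cite{cp-su2}, and they did the same for
the odd dimensional quantum spheres in~\cite{cp-sph}. In
\cite[Theorem~7.11]{cp} they showed that none exists for the analogous
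representations $\pi_\omega$ of $C(SU_q(\ell+1))$ when $\ell>1$.

Their proof, the only one known to us, expands the generators as sums
over paths in a diagram and shows that each summand has bounded
commutator with $D$. It then splits the index set of the basis into free
planes and a complementary axis, and connects points by explicit sweepout
algorithms. This restricts the sign to a list of candidates, which a last
computation eliminates.

The proof given here looks at a single tensor factor of the
representation. That factor cuts the index set into levels $0,1,2,\ldots$.
Level $0$ carries the same problem for a shorter word, so by induction we
may suppose that it has finitely many negative eigenvalues. One column of
the fundamental matrix $(u_{ab})$ passes this finiteness from each level
to the next. A second column shows that only finitely many levels have a
negative eigenvalue at all. The other tensor factors are never expanded,
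since these last two steps use them only through the identity
$\sum_a u_{ab}^*u_{ab}=1$.

Two ideas are retained from~\cite{cp}: bounded commutators limit the
places where the sign can change, and a candidate for the sign can be
refuted by moving infinitely many basis vectors out of its spectral
subspace. The term ``almost invariant'' is borrowed from the theory of
ends of groups (see~\cite{bnw} for its use with operator algebras), and
the induction starts from the classical fact that $\bbz^m$ has one end
for $m\geq2$. No result of~\cite{cp} is assumed.

Sections~2 and~3 contain the definitions and one standard lemma. The
theorem is proved in section~4. Section~5 is a supplement, not needed for
the theorem. It proves, with one additional exceptional case, an extension
that was announced without proof in \cite[Remark~7.12]{cp}.


\section{The general set up}
Write $\bbn=\{0,1,2,\ldots\}$. Let $\Gamma=\bbn^k\times\bbz^m$, and let
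$(e_\gamma)$ be the canonical basis of $L_2(\Gamma)$. For
$E\subseteq\Gamma$, the projection onto $L_2(E)$ is denoted by $P_E$. A
\textbf{weighted shift} is a bounded operator
$e_\gamma\mapsto t(\gamma)e_{\gamma+h}$, where $h\in\bbz^{k+m}$ is fixed
and $t(\gamma)=0$ if $\gamma+h\notin\Gamma$. It is compact exactly when
its weights $t(\gamma)$ tend to $0$ at infinity. A self-adjoint diagonal
operator $D:e_\gamma\mapsto d(\gamma)e_\gamma$ has compact resolvent
exactly when $|d(\gamma)|\to\infty$.

We need the usual passage from $D$ to its sign (compare~\cite{bj}), which
in this setting can be checked directly.

\begin{lmma}\label{sign}
Let $D$ be self-adjoint and diagonal with compact resolvent, and let
$E=\{\gamma:d(\gamma)<0\}$. If $T$ is a finite sum of weighted shifts and
$[D,T]$ is bounded, then $[P_E,T]$ is compact.
\end{lmma}
\begin{proof}
Write $Te_\gamma=\sum_h t_h(\gamma)e_{\gamma+h}$, summed over finitely
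many distinct $h$. Then $[P_E,T]$ is the sum of the shifts with weights
$(1_E(\gamma+h)-1_E(\gamma))\,t_h(\gamma)$. Where such a weight is
nonzero, exactly one of $d(\gamma)$ and $d(\gamma+h)$ is negative, so
\[
|d(\gamma)|\,|t_h(\gamma)|\leq|d(\gamma+h)-d(\gamma)|\,|t_h(\gamma)|
\leq\|[D,T]\|.
\]
Hence the weights tend to $0$.
\end{proof}


\section{The group $SU_q(\ell+1)$ and the representations $\pi_\omega$}
Fix $0<q<1$. We recall the standard definitions from~\cite{ks}, in the
conventions of~\cite{cp}. The $C^*$-algebra $\cla=C(SU_q(\ell+1))$ is
generated by the entries of a unitary matrix
$(u_{ab})_{1\leq a,b\leq\ell+1}$, and has a coproduct $\Delta$. Thus
\begin{equation}\label{unit}
\sum_a u_{ab}^*u_{ab}=1,\qquad
\Delta(u_{ab})=\sum_c u_{ac}\otimes u_{cb}.
\end{equation}
For $1\leq i\leq\ell$, a representation $\psi_i$ of $\cla$ on $L_2(\bbn)$
is given by
\begin{equation}\label{psi}
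\begin{aligned}
\psi_i(u_{ii})e_n&=\sqrt{1-q^{2n}}\,e_{n-1},\quad&
\psi_i(u_{i,i+1})e_n&=-q^{n+1}e_n,\\
\psi_i(u_{i+1,i})e_n&=q^ne_n,&
\psi_i(u_{i+1,i+1})e_n&=\sqrt{1-q^{2n+2}}\,e_{n+1},
\end{aligned}
\end{equation}
and $\psi_i(u_{ab})=\delta_{ab}I$ for all other pairs $(a,b)$. For a word
$w=(i_1,\ldots,i_k)$ in the letters $1,\ldots,\ell$, let $\psi_w$ be the
representation on $L_2(\bbn^k)$ obtained by composing
$\psi_{i_1}\otimes\cdots\otimes\psi_{i_k}$ with the iterated coproduct.
For the empty word, $\psi_w(u_{ab})=\delta_{ab}$.

Let $s_i$ be the transposition $(i,i+1)$, and let
$\omega=s_{i_1}\cdots s_{i_k}$ be a reduced expression of a permutation.
Write $T_z$ for translation by a lattice vector $z$. The representation
$\pi_\omega$ acts on $L_2(\bbn^k\times\bbz^\ell)$ by
\begin{equation}\label{pi}
\pi_\omega(u_{ab})=\psi_w(u_{ab})\otimes T_{\epsilon_b-\epsilon_{b-1}},
\end{equation}
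where $\epsilon_1,\ldots,\epsilon_\ell$ is the standard basis of
$\bbz^\ell$ and $\epsilon_0=\epsilon_{\ell+1}=0$. A \textbf{Dirac
operator} for a representation $\pi$ is a self-adjoint operator with
compact resolvent whose commutators with the $\pi(u_{ab})$ are bounded.

The induction will permute the translation vectors in~\eqref{pi}, so we
allow for this from the start.

\begin{dfn}
A tuple $v=(v_1,\ldots,v_{\ell+1})$ of vectors in $\bbz^m$ is
\textbf{admissible} if its entries generate $\bbz^m$ and have sum zero.
For such a tuple and a word $w$ of length $k$, put
\[
U_{ab}=U^{w,v}_{ab}=\psi_w(u_{ab})\otimes T_{v_b}
\quad\text{on }L_2(\Gamma),\qquad\Gamma=\bbn^k\times\bbz^m.
\]
A set $E\subseteq\Gamma$ is \textbf{almost invariant} for $(w,v)$ if all
the commutators $[P_E,U_{ab}]$ are compact.
\end{dfn}

The tuple in~\eqref{pi} is admissible, with $m=\ell$. Each $U_{ab}$ is a
finite sum of weighted shifts, and the complement of an almost invariant
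set is almost invariant.


\section{Almost invariant sets and triviality of the sign}

\begin{ppsn}\label{main}
Let $w$ be any word and $v$ an admissible tuple in $\bbz^m$, where
$m\geq2$. Then every almost invariant set $E$ is finite or cofinite.
\end{ppsn}
\begin{proof}
Put $P=P_E$. We use induction on the length $k$ of $w$.

Let $k=0$. The operators whose commutator with $P$ is compact form a
$*$-algebra. It contains each $U_{bb}=T_{v_b}$, and hence every
translation. So only finitely many edges of the standard grid $\bbz^m$
join $E$ to its complement. Enclose these edges in a cube. As $m\geq2$,
the part of the grid outside the cube is connected, and it therefore lies
in $E$ or is disjoint from $E$.

Let $k\geq1$ and write $w=(w',i)$. Let the \textbf{level} $\Gamma_n$
consist of the points whose $k$th coordinate is $n$. The projections
$Q_n=P_{\Gamma_n}$ commute with $P$, and
\begin{equation}\label{split}
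U_{ab}=\sum_c\psi_{w'}(u_{ac})\otimes\psi_i(u_{cb})\otimes T_{v_b}.
\end{equation}

\medskip\noindent\textbf{Step I.} \emph{We may assume that
$E\cap\Gamma_0$ is finite.}
By~\eqref{psi}, the number $\langle\psi_i(u_{cb})e_0,e_0\rangle$ is
nonzero exactly when $c=s_i(b)$. So $Q_0U_{ab}Q_0$, as an operator on
$L_2(\Gamma_0)=L_2(\bbn^{k-1}\times\bbz^m)$, is a nonzero multiple of
\[
\psi_{w'}(u_{a,s_i(b)})\otimes T_{v_b}=U^{w',v'}_{a,s_i(b)},
\]
where $v'$ is $v$ with $v_i$ and $v_{i+1}$ interchanged. Since
$[P,Q_0U_{ab}Q_0]=Q_0[P,U_{ab}]Q_0$ is compact, $E\cap\Gamma_0$ is almost
invariant for $(w',v')$. By induction it is finite or cofinite in
$\Gamma_0$. In the second case, replace $E$ by $\Gamma\setminus E$.

\medskip\noindent\textbf{Step II.} \emph{Every $E\cap\Gamma_n$ is finite.}
Let $n\geq1$ and put $V_a=Q_{n-1}U_{ai}Q_n$. Only the term $c=i$
of~\eqref{split} contributes to $V_a$, so~\eqref{unit} and~\eqref{psi}
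give $\sum_aV_a^*V_a=(1-q^{2n})Q_n$. Therefore
\[
(1-q^{2n})\,PQ_n=\sum_aV_a^*V_aP
=\sum_aV_a^*(PQ_{n-1})V_a-\sum_aV_a^*[P,V_a].
\]
The last sum is compact. Thus $PQ_n$ is compact whenever $PQ_{n-1}$ is.
By step~I, all these projections are compact, and so have finite rank.

\medskip\noindent\textbf{Step III.} \emph{Only finitely many levels meet
$E$.}
At least three of the $v_b$ are nonzero, because they have sum zero and
generate a group of rank at least two. Fix $b\notin\{i,i+1\}$ with
$v_b\neq0$. For each $a$, the operator
$U_{ab}=\psi_{w'}(u_{ab})\otimes I\otimes T_{v_b}$ preserves the levels
and adds $v_b$ to the $\bbz^m$-coordinate $z$. Whenever the finite set
$E\cap\Gamma_n$ is nonempty, choose a point $\gamma_n$ in it at which the
scalar product $z\cdot v_b$ is largest. Then $Pe_{\gamma_n}=e_{\gamma_n}$
and $PU_{ab}e_{\gamma_n}=0$ for all $a$. By~\eqref{unit},
\[
\sum_a\|[P,U_{ab}]e_{\gamma_n}\|^2=\sum_a\|U_{ab}e_{\gamma_n}\|^2=1.
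\]
A compact operator maps an infinite orthonormal sequence to a sequence
tending to $0$ in norm. So there are only finitely many $\gamma_n$.

\medskip
By steps~II and~III, the set $E$ is finite.
\end{proof}

\begin{thm}[Chakraborty--Pal]\label{cpthm}
Let $\ell>1$, let $\omega$ be any element of the Weyl group, and let $D$
be a Dirac operator for $\pi_\omega$ that is diagonal in the canonical
basis. Then the sign of $D$ is trivial: $\sgn D$ differs from $I$ or from
$-I$ by an operator of finite rank.
\end{thm}
\begin{proof}
The set $\{\gamma:d(\gamma)<0\}$ is almost invariant by
lemma~\ref{sign}, and so it is finite or cofinite by
proposition~\ref{main}. The kernel of $D$ is finite dimensional.
\end{proof}


\section{The representations $\pi_{\omega,F}$}
Let $F\subseteq\{1,\ldots,\ell\}$. The representation $\pi_{\omega,F}$ on
$L_2(\bbn^k\times\bbz^F)$ is obtained from~\eqref{pi} by replacing
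$T_{\epsilon_j}$, for each $j\notin F$, with a scalar of modulus one. The
choice $F=\emptyset$ gives the irreducible representations. Up to nonzero
scalars, $\pi_{\omega,F}(u_{ab})$ equals $U^{w,v}_{ab}$, where $m=|F|$
and $v_b$ is the image of $\epsilon_b-\epsilon_{b-1}$ in $\bbz^F$. So
proposition~\ref{main} already covers $|F|\geq2$.

For $|F|\leq1$ we need a substitute for step~III. It comes from the
horizontal moves of~\cite{cp}. We say that $E$ \textbf{cuts} a pair of
points if it contains exactly one of them.

\begin{lmma}\label{raise}
Let $E$ be almost invariant for $(w,v)$, and let $j$ be the largest or
the smallest letter of $w$. There is a vector $h\in\Gamma$, whose first
$k$ coordinates are $1$ where $w$ has the letter $j$ and $0$ elsewhere,
such that $E$ cuts only finitely many pairs $\{\gamma,\gamma+h\}$.
\end{lmma}
\begin{proof}
If $j$ is largest, put $b=j+1$ and $R=U_{bb}$, and give $h$ the
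$\bbz^m$-coordinate $v_b$. Otherwise put $b=j$ and $R=U_{bb}^*$, and use
$-v_b$. Consider a nonzero term of
\[
\psi_w(u_{bb})=\sum\psi_{i_1}(u_{bc_1})\otimes\psi_{i_2}(u_{c_1c_2})
\otimes\cdots\otimes\psi_{i_k}(u_{c_{k-1}b}).
\]
If some $c_r$ differs from $b$, then the first such $r$ has
$i_r\in\{b-1,b\}$, which forces $i_r=j$. The $r$th factor is then
diagonal, so the term contributes nothing to
$\langle Re_\gamma,e_{\gamma+h}\rangle$. The remaining term gives
$\langle Re_\gamma,e_{\gamma+h}\rangle\geq(1-q^2)^{k/2}$ for all
$\gamma$. The claim now follows from the compactness of $[P_E,R]$.
\end{proof}

\begin{ppsn}\label{small}
Let $w$ be a reduced word and $v$ an admissible tuple in $\bbz^m$. Put
$Z=\{b:v_b\neq0\}$. Suppose that one of the following holds:
\begin{enumerate}
\item $m=0$;
\item $m=1$, $|Z|=2$, the word $w$ is not empty, and $Z\neq\{i,i+1\}$ if
$w=(i)$.
\end{enumerate}
Then every almost invariant set $E$ is finite or cofinite.
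\end{ppsn}
\begin{proof}
The cube argument of section~4 shows that a set which cuts only finitely
many edges of one of the grids $\bbn$, $\bbn\times\bbz$, $\bbn^2$ is
finite or cofinite in that grid. We again use induction on $k$. If $k=0$,
then $\Gamma$ is a point.

If $w=(i)$, lemma~\ref{raise} gives a vector $h$ with first coordinate
$1$, and this settles the case $m=0$. For $m=1$, choose
$b\in Z\setminus\{i,i+1\}$, so that $U_{bb}=I\otimes T_{\pm1}$. The steps
$h$ and $(0,1)$ make $\Gamma$ a copy of the grid $\bbn\times\bbz$ in
which $E$ cuts finitely many edges.

Let $k\geq2$ and $w=(w',i)$. Since $w$ is reduced, its largest or its
smallest letter is some $j\neq i$. Translation by the corresponding $h$
preserves the levels, and a finite nonempty set $E\cap\Gamma_n$ contains
a point $\gamma$ with $\gamma+h\notin E$. Thus lemma~\ref{raise} replaces
step~III. Step~II is unchanged. So is step~I, unless $(w',v')$ fails the
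hypothesis, that is, unless $m=1$, $w=(j,i)$ and $s_i(Z)=\{j,j+1\}$.

In this last case $Z\neq\{i,i+1\}$. Compressing the first tensor factor
to $e_0$ turns $U_{ab}$ into a nonzero multiple of
$U^{(i),v}_{s_j(a),b}$. By the case $k=1$, we may therefore assume that
$E$ has finitely many points on the face $\{0\}\times\bbn\times\bbz$.
Lemma~\ref{raise} applies to both letters and gives vectors
$h=(1,0,\ast)$ and $h'=(0,1,\ast)$. The quadrants
$(0,0,z)+\bbn h+\bbn h'$, $z\in\bbz$, partition $\Gamma$, and $E$ cuts
finitely many of their edges in total. Each quadrant has infinitely many
points on the face, so $E$ is not cofinite in it. Hence $E$ is finite in
every quadrant, and empty in those with no cut edge. So $E$ is finite.
\end{proof}

\begin{thm}
The representation $\pi_{\omega,F}$ admits a diagonal Dirac operator with
nontrivial sign if and only if $F=\{f\}$ for some $f$ and $\omega$ is
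either $s_f$ or the identity.
\end{thm}
\begin{proof}
For $F=\{f\}$ we have $Z=\{f,f+1\}$. Necessity thus follows from
lemma~\ref{sign} and propositions~\ref{main} and~\ref{small}.

Conversely, let $F=\{f\}$. If $\omega$ is the identity, take $d(z)=z$ on
$\bbz$. If $\omega=s_f$, the operator of~\cite{cp-su2} works. Explicitly,
for $(n,z)\in\bbn\times\bbz$ put $t=n+z$, and let $d=t+n$ for $t\geq0$
and $d=t-n$ for $t<0$. Then $|d|=n+|t|\to\infty$, and both signs occur
infinitely often. The shifts $U_{ff}$ and $U_{f+1,f+1}$ preserve $t$ and
change $d$ by $\pm1$. The shifts $U_{f,f+1}$ and $U_{f+1,f}$ change $d$
by at most $2n+1$, and their weights have modulus at most $q^n$. All
other generators act as scalars. So the commutators are bounded.
\end{proof}

The case in which $\omega$ is the identity gives the usual spectral
triple of the circle. This is the case that has to be added to
\cite[Remark~7.12]{cp}.


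\end{document}
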